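\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Packings, wells and expected Betti numbers of\\ random real hypersurfaces in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a Kostlan random hypersurface of degree $d\geq 3$ in $\R P^n$. We find an asymptotic equivalent of $\E(b_p(V))-1$ as $n\to\infty$, uniform in the degree, for every $p$ at distance at least $\eps n$ from the middle dimension. It is expressed through the index of a Gaussian symmetric matrix and one universal constant. In particular, the upper bounds of Gayet and Welschinger exceed the true values in this range by a factor exponential in $n$. We first erase almost all critical points of low index by a small perturbation supported in a packing of balls. It follows that the homology comes from very shallow wells of the defining polynomial, whose depth is governed by a random cubic form at the hard edge of the Wishart ensemble.
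\end{abstract}

\section{Introduction}

\subsection{Expected Betti numbers}

Let $f$ be a Kostlan polynomial of degree $d$ in $n+1$ variables, that is, the centered Gaussian homogeneous polynomial with covariance $\E(f(x)f(y))=\langle x,y\rangle^d$. Its zero set $V_f\subset\R P^n$ is almost surely a smooth hypersurface. What are the expected values of its Betti numbers $b_p(V_f)=\dim H_p(V_f;\Z/2\Z)$?

For $n=1$ the answer is $\sqrt d$ \cite{Ko}, and the expected Euler characteristic is known in every dimension, see \cite{Bu}. For the individual Betti numbers, Gayet and Welschinger \cite{GW14,GW16} proved that
\[
c^-(n)\leq\liminf_{d\to\infty}\frac{\E(b_p(V_f))}{d^{n/2}}\leq\limsup_{d\to\infty}\frac{\E(b_p(V_f))}{d^{n/2}}\leq c_p^+(n),
\]
where
\[
c^-(n)=\frac{\sqrt\pi\,\exp(-2e^{70n})}{\Gamma(\frac{n+1}2)},\qquad
c_p^+(n)=\frac{\E\big(|\det G_{n-1}|\,\one_{\ind G_{n-1}=p}\big)}{2^{(n-1)/2}\,\Gamma(\frac{n+1}2)}.
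\]
Here $G_m$ is the random real symmetric $m\times m$ matrix with density proportional to $e^{-\tr(G^2)/4}$, and $\ind$ is the number of negative eigenvalues. The constant $c_p^+(n)$ comes from the Morse inequalities; related upper bounds for $b_0$ appear in \cite{FLL}. For stationary Gaussian fields, Nazarov and Sodin \cite{NS} and Wigman \cite{W} proved that related counts have limit densities, by arguments which do not compute them.

Salepci and Welschinger \cite{SW} studied a combinatorial version of this problem in barycentric subdivisions. They lowered the upper bounds there by means of packings of simplices. They asked whether the bounds of \cite{GW16} can be lowered too, and what would replace the packings. We answer these questions in high dimension, away from the middle Betti numbers, by computing the exact asymptotics. The result holds in every degree $d\geq3$, and not only in the limit $d\to\infty$.

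Set
\[
\Pi_m(p)=\PP(\ind G_m\leq p),\qquad \tau_m(p)=\E(\tr G_m\mid \ind G_m\leq p).
\]
We also need one constant. Let $X_k$ be a $k\times(k+3)$ matrix with independent standard Gaussian entries, and let $W_k=X_kX_k^t$. As $k\to\infty$, any fixed number of the largest eigenvalues of $(kW_k)^{-1}$ converge jointly in law to the first terms of a random sequence $\xi_1\geq\xi_2\geq\dots>0$, see \cite{RR}. Let $g_{ijl}$ be independent standard Gaussian variables, independent of this sequence, and set
\begin{equation}\label{Eqn_c}
\mm=\sup_{\sum z_j^2\leq1}\ \sum_{i,j,l}g_{ijl}\sqrt{\xi_i\xi_j\xi_l}\,z_iz_jz_l,\qquad
\cc=\frac{\sqrt2}{9}\,\E(\mm^{-2}).
\end{equation}

\begin{thm}\label{Thm_Main}
The constant $\cc$ is positive and finite. For every $\eps>0$, as $n\to\infty$,
\[
\E(b_p(V_f))-1\ \sim\ \Lambda_p(n,d):=\cc\ \frac{\sqrt{d(d-1)}}{d-2}\ (d-1)^{n/2}\ \frac{\Pi_{n+1}(p)}{\tau_{n+1}(p)^2},
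\]
uniformly in $d\geq3$ and $0\leq p\leq(\frac12-\eps)n$.
\end{thm}

Poincar\'e duality, $b_p=b_{n-1-p}$, gives the Betti numbers with $p\geq(\frac12+\eps)n$. The term $1$ is the Betti number of the ambient projective space. In the range of the theorem, $\tau_{n+1}(p)$ is of order $n^{3/2}$ and $\Pi_{n+1}(p)$ is a large deviation probability with speed $n^2$ \cite{BAG}, whose rate is computed in \cite{MNSV}.

\begin{cor}\label{Cor_GW}
For every $\eps>0$ there is $c>0$ such that, for $n$ large and $0\leq p\leq(\frac12-\eps)n$,
\[
\limsup_{d\to\infty}d^{-n/2}\,\E(b_p(V_f))\leq e^{-cn}\,c_p^+(n).
\]
\end{cor}

\begin{ex}
For $p=0$ the matrix quantities are known. One has $\tau_m(0)\sim4(m/3)^{3/2}$, see \cite{DM}, and $\Pi_m(0)$ is equivalent to a constant times $m^{-1/24}\,3^{-m^2/4}(1+2/\sqrt3)^{-m/2}$, see \cite{BEMN,BG}. With these expansions, which are not used elsewhere in the paper, Theorem~\ref{Thm_Main} becomes
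\[
\E(b_0(V_f))-1\ \sim\ \cc'\,\frac{\sqrt{d(d-1)}}{d-2}\ n^{-73/24}\ 3^{-n^2/4}\Big(\frac{d-1}{3+2\sqrt3}\Big)^{n/2}
\]
for a universal constant $\cc'>0$. A smooth cubic has one or two components, so for $d=3$ this is the probability that a random cubic hypersurface is disconnected.
\end{ex}

Our method does not reach the indices $p=\frac n2+o(n)$, and we have no closed form for $\cc$. What is the equivalent of the middle Betti numbers?

\subsection{Packings and wells}

We work on the unit sphere and set $M_u=\{x\in S^n\mid f(x)\leq u\}$ and
\[
\delta=n^{-3/2}(\log n)^8 .
\]
The first step shows that almost no homology class of low degree persists from the level $-\delta$ to the level $0$.

\begin{thm}\label{Thm_Pack}
For every $\eps>0$ there is $c>0$ such that the following holds for $n$ large, $d\geq3$ and $0\leq q\leq(\frac12-\eps)n$. The expected rank of the map $H_q(S^n,M_{-\delta})\to H_q(S^n,M_0)$ is at most
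\[
(d-1)^{n/2}\,\Pi_{n+1}(q)\,e^{-cn(\log n)^2}.
\]
\end{thm}

This is where packings enter. We pack disjoint small balls around critical points of index $q$. In each ball, a perturbation smaller than $\delta$ pushes the index of the Hessian above $q$ everywhere. We then apply the Morse inequalities to the perturbed function.

The remaining classes are born at critical points of index $p$ with values in $(-\delta,0)$. The Hessian at such a point is nearly degenerate, and the class it creates dies once the level has risen by about $n^{-9/2}$. Roughly speaking, we call the point a well when this class is still alive at the level $0$; see Definition~\ref{Defn_Well}. Let $w_p(f)$ be the number of wells of index $p$, and let $\tilde b_p$ denote reduced Betti numbers.

\begin{thm}\label{Thm_Wells}
Almost surely $w_p(f)\leq\tilde b_p(M_0)$. With the uniformity of Theorem~\ref{Thm_Main},
\[
\E(w_p(f))\sim\E(\tilde b_p(M_0))\sim\Lambda_p(n,d).
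\]
\end{thm}

Several ideas come from earlier work. The link between the Kac--Rice formula and a matrix of one size larger is that of Auffinger, Ben Arous and \v Cern\'y \cite{ABC}. Components of planar excursion sets were counted through extrema and saddles in \cite{BMM}. The perturbation step uses the stability principle of persistent homology \cite{CEH}. The changes of variables of \S\ref{Sect_Origin} follow Johansson \cite{J}. In \S\ref{Sect_Edge} we read the extreme eigenvalues of an invariant matrix from its corners, as in \cite{OV} and, for inverse Wishart matrices, \cite{A}.

\medskip
\noindent\textbf{Conventions.} Homology has coefficients in $\Z/2\Z$. We fix $\eps>0$. The letters $c,C$ denote positive constants depending only on $\eps$, and $n$ is large in terms of $\eps$. After halving $\eps$, our estimates remain valid when indices and matrix sizes are shifted by bounded amounts. Limits are taken along arbitrary sequences $(n,d,p)$ with $n\to\infty$, $d\geq3$ and $p\leq(\frac12-\eps)n$, which gives the uniformity. The symbols $O_P$ and $o_P$ refer to bounds in probability. A scalar added to a matrix stands for a multiple of the identity.

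\tableofcontents

\section{Random symmetric matrices of low index}

\subsection{The probability of a low index}

The eigenvalues $\lambda_1<\dots<\lambda_m$ of $G_m$ have the density
\begin{equation}\label{Eqn_GOE}
\frac1{Z_m}\prod_{j<l}(\lambda_l-\lambda_j)\,e^{-\sum\lambda_j^2/4},\qquad\text{where}\quad
\frac{Z_{m+1}}{Z_m}=2^{\frac{m+2}2}\,\Gamma\Big(\frac{m+1}2\Big)
\end{equation}
by Mehta's integral. This density is log-concave on a convex cone. By Pr\'ekopa's theorem \cite{P}, marginals of log-concave functions are log-concave. So each eigenvalue has a log-concave density and a log-concave tail function.

Restricting a quadratic form to a hyperplane lowers its index by $0$ or $1$. In particular $\Pi_m(q)\leq\Pi_{m+1}(q+1)$.

\begin{lem}\label{Lem_Pi}
Let $m$ be large and $0\leq p\leq(\frac12-\eps)m$.
\begin{enumerate}
\item We have $\Pi_m(p)\leq e^{-cm^2}$ and $cm^{3/2}\leq\tau_m(p)\leq Cm^{3/2}$. For every $u\in\R$,
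\[
\PP(\ind(G_m-u)\leq p)\leq\Pi_m(p)\,e^{-u\tau_m(p)/2}.
\]
\item Both $\Pi_{m+1}(p)$ and $\Pi_m(p-1)$ are at most $e^{-cm}\,\Pi_m(p)$.
\item For every $q\geq0$, $\Pi_m(q+1)\leq e^{Cm\log m}\,\Pi_m(q)$. In particular $\Pi_m(0)\geq e^{-Cm^2\log m}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The spectral measure of $G_m/\sqrt m$ satisfies a large deviation principle with speed $m^2$, whose good rate function vanishes only at the semicircle law \cite{BAG}. The measures giving mass at most $\frac12-\eps$ to $(-\infty,0)$ form a closed set which avoids this law. This proves the first bound.

The function
\[
S(u)=\PP(\lambda_{p+1}>u)=\E\big(\one_{\ind G_m\leq p}\,e^{-u\tr G_m/2-mu^2/4}\big)
\]
is log-concave and $S'(0)=-\Pi_m(p)\tau_m(p)/2$. This proves the displayed inequality. Since $S(-3\sqrt m)\geq\frac12$, it also gives $\tau_m(p)\geq cm^{3/2}$. Finally $\tr G_m^2$ is independent of the index, so $\tau_m(p)^2\leq m\,\E(\tr G_m^2)=m^2(m+1)$.

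2. If $\ind G_{m+1}\leq p$, all $m+1$ principal submatrices of size $m$ have index at most $p$. Each independent entry belongs to at most $m$ of them. Finner's inequality \cite{F} states that $\E(\prod_j F_j)\leq\prod_j\|F_j\|_{L^m}$ for functions of independent variables, each variable occurring in at most $m$ of the $F_j$. Thus $\Pi_{m+1}(p)\leq\Pi_m(p)^{1+1/m}$. In the same way,
\[
\Pi_m(p-1)\leq\Pi_{m-1}(p-1)^{\frac m{m-1}}\leq\Pi_m(p)^{\frac m{m-1}}.
\]
Both claims now follow from part 1.

3. List the eigenvalues in a uniformly random order. With probability at least $\Pi_m(q+1)/(2m)$, the index is at most $q+1$, $\tr G_m^2\leq m^4$, and the last eigenvalue is the smallest. The first $m-1$ eigenvalues then lie in $[-m^2,m^2]$ and at most $q$ of them are negative.

Given such values, the last eigenvalue has a density proportional to $\prod_{j<m}|x-\lambda_j|e^{-x^2/4}$. The integral of this function over $\R$ is at most $e^{Cm\log m}$. Its integral over $[0,1]$ is at least $e^{-1/4}(2e)^{-m}$, by Jensen's inequality. So the last eigenvalue is positive with conditional probability at least $e^{-Cm\log m}$.
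\end{proof}

\subsection{Eigenvalues near the origin}\label{Sect_Origin}

Let $0\leq p\leq(\frac12-\eps)n$ and write $\Pi=\Pi_{n+1}(p)$, $\tau=\tau_{n+1}(p)$. We denote by $\PP_p$ the law of a symmetric $n\times n$ matrix $H$ with density proportional to
\[
|\det H|\,\one_{\ind H=p}\,e^{-\tr(H^2)/4}.
\]
Let $\varphi_p$ be the density of the eigenvalue $\lambda_{p+1}$ of $G_{n+1}$. As in \cite{ABC}, we view $|\det H|$ as the interaction with an extra eigenvalue placed at $0$. On spectra, the measure $\varphi_p(0)\PP_p$ is then given by the density \eqref{Eqn_GOE} with $m=n+1$ on the slice $\lambda_{p+1}=0$. Together with the value of $S'(0)$ found above, this gives
\begin{gather}
\E\big(|\det G_n|\,\one_{\ind G_n=p}\big)=2^{\frac{n+2}2}\,\Gamma\Big(\frac{n+1}2\Big)\varphi_p(0),\qquad \varphi_p(0)=\frac{\Pi\tau}2,\label{Eqn_det}\\
\varphi_p(u)=\varphi_p(0)\,\E_p\big(e^{-u\tr H/2-(n+1)u^2/4}\big).\label{Eqn_phi}
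\end{gather}
Let $x_1<x_2<\dots$ be the positive eigenvalues of $H$ and $-\gamma_1>-\gamma_2>\dots$ the negative ones. Set
\[
\sigma_+=\sum_j\frac1{x_j},\qquad\sigma_-=\sum_j\frac1{\gamma_j},\qquad Y_t=\sum_j\frac t{x_j+t}.
\]

\begin{prop}\label{Prop_Spec}
The following hold under $\PP_p$.
\begin{enumerate}
\item $\E_p(\tr H^2)=n(n+3)$, and $\E_p(e^{s\tr|H|})\leq e^{Csn^{3/2}}$ for $0\leq s\leq\sqrt n$.
\item $\E_p(\tr H)\sim\tau$, and the variance of $\tr H$ is at most $2(n+1)$.
\item With probability at least $1-Ce^{-cn}$, we have $\gamma_j\geq cj/\sqrt n$ for all $j$, and so $\sigma_-\leq C\sqrt n\log n$.
\item $\E_p(\sigma_+)\leq Cn^{3/2}$, and $\E_p(e^{Y_t^2/8})\leq e^{Ctn^{3/2}}$ for $0<t\leq1$.
\item $\PP_p(x_k>k^3n^{-3/2})\leq Ce^{-ck}$ for $1\leq k\leq\sqrt n$.
\end{enumerate}
\end{prop}

\begin{proof}
1. In polar coordinates, $\tr H^2/2$ has the $\chi^2$ law with $n(n+3)/2$ degrees of freedom. We conclude with $\tr|H|\leq(n\tr H^2)^{1/2}$ and Gaussian concentration.

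2. By \eqref{Eqn_phi}, the bound on the variance is the inequality $(\log\varphi_p)''(0)\leq0$. Let $\theta=\E_p(\tr H)$. Jensen's inequality and log-concavity give
\[
e^{-u\theta/2-(n+1)u^2/4}\leq\varphi_p(u)/\varphi_p(0)\leq e^{-u\theta/2}.
\]
The middle term has integral $2/\tau$ over $u>0$. The left inequality thus forces $\theta\geq cn^{3/2}$. The integrals of both outer terms are then equivalent to $2/\theta$.

3. Translating the $n+1$ points by $\gamma_j$ maps the slice $\lambda_{p+1}=0$ to the slice $\lambda_{p+1-j}=0$. It preserves the gaps between the points, and so the Lebesgue measure and the Vandermonde factor. Comparing the Gaussian factors, we get
\[
\varphi_p(0)\,\PP_p(\gamma_j\leq s)\leq\varphi_{p-j}(0)\,\E_{p-j}\big(e^{s\tr|H|/2}\big).
\]
By Lemma~\ref{Lem_Pi} and \eqref{Eqn_det}, $\varphi_{p-j}(0)\leq Ce^{-cnj}\varphi_p(0)$. Take $s=c'j/\sqrt n$ with $c'$ small, apply part 1 and sum over $j$.

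4. The density of the eigenvalues $\lambda_1,\dots,\lambda_n$ of $H$ vanishes on the boundary of the cone which supports it. Let $h$ be bounded and smooth with bounded derivative on each half-line. Integration by parts gives
\begin{equation}\label{Eqn_Ward}
\E_p\Big(\sum_jh'(\lambda_j)+\sum_j\frac{h(\lambda_j)}{\lambda_j}+\sum_{j<l}\frac{h(\lambda_l)-h(\lambda_j)}{\lambda_l-\lambda_j}\Big)=\frac12\,\E_p\Big(\sum_j\lambda_jh(\lambda_j)\Big).
\end{equation}
With $h=\one_{(0,\infty)}$ we get $\E_p(\sigma_+)\leq\frac12\E_p(\tr|H|)\leq Cn^{3/2}$.

Next apply the injective change of variables $x_j\mapsto x_j+tx_j/(x_j+t)$ to the positive eigenvalues, and put $v_j=t/(x_j+t)$. Its Jacobian is $\prod_j(1+v_j^2)$ and it multiplies $x_l-x_j$ by $1+v_jv_l$. It increases the distances to $0$ and to the negative eigenvalues. Since $\sum_{j\leq l}\log(1+v_jv_l)\geq Y_t^2/4$, we obtain
\[
\E_p\big(\exp(Y_t^2/4-t\tr|H|/2-nt^2/4)\big)\leq1.
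\]
The Cauchy--Schwarz inequality and part 1 give the second claim.

5. In \eqref{Eqn_Ward}, take $h=1$ on $(-\infty,0)$ and $h(x)=x/(x+t)$ on $(0,\infty)$. Every term on the left which involves a negative eigenvalue is nonpositive. After multiplication by $t$ we get
\[
\E_p(Y_t^2+Y_t)\geq t(\theta-nt)/2 .
\]
Together with part 4, this shows that the $L^2$ and $L^4$ norms of $Y_t$ are both of order $(tn^{3/2})^{1/2}$ for $Cn^{-3/2}\leq t\leq1$.

Let $\nu(t)=\#\{j\mid x_j\leq t\}$. For every $L\geq1$,
\[
Y_{t/L}-2Y_t/L\leq\nu(t)\leq2Y_t .
\]
Taking for $L$ a large constant, we see that the $L^2$ and $L^4$ norms of $\nu(t)$ are also of order $(tn^{3/2})^{1/2}$, for $C'n^{-3/2}\leq t\leq 1$. The Paley--Zygmund inequality gives $\PP_p(x_k\leq Ck^2n^{-3/2})\geq c$.

The function $t\mapsto\PP_p(x_k>t)$ is log-concave by Pr\'ekopa's theorem, and equals $1$ at $0$. Therefore $\PP_p(x_k>sCk^2n^{-3/2})\leq(1-c)^s$ for all $s\geq1$, which proves the claim.
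\end{proof}

\subsection{The hard edge}\label{Sect_Edge}

\begin{prop}\label{Prop_Edge}
Under $\PP_p$, the sequence $\xi^{(n)}=(1/(\tau x_j))_j$, completed by zeros, converges in law in $\ell^1$ to the sequence $\xi$ of \eqref{Eqn_c}.
\end{prop}

\begin{proof}
\emph{Corners.} Fix $k$ and write
\[
H=\begin{pmatrix}A&B\\B^t&H'\end{pmatrix},\qquad P=B^tA^{-1}B,\qquad S=H'-P,
\]
with $H'$ of size $k$. Then $S^{-1}$ is the lower right corner of $H^{-1}$. Let $\Delta$ be the diagonal matrix of eigenvalues of $H$. The law $\PP_p$ is invariant under orthogonal conjugation, so
\[
H'=O^t\Delta O,\qquad S^{-1}=O^t\Delta^{-1}O,
\]
where $O$ is a uniform orthonormal $k$-frame of $\R^n$, independent of $\Delta$.

Given $\Delta$, the entries of $H'-\tr H/n$ have second moments at most $C\tr H^2/n^2$. By Proposition~\ref{Prop_Spec}, $H'=\frac\tau n(1+o_P(1))$, where $\tau/n$ is of order $\sqrt n$.

The positive eigenvalues contribute to $S^{-1}$ at least $x_k^{-1}O_k^tO_k$, where $O_k$ consists of the rows of $O$ associated with $x_1,\dots,x_k$. Here $x_k=O_P(n^{-3/2})$, and $\sqrt n\,O_k$ converges in law to a square Gaussian matrix. The contribution of the negative eigenvalues has conditional expected trace $-k\sigma_-/n=o_P(1)$. So $S$ is positive definite with probability tending to one, and $\|S\|=O_P(n^{-1/2})$. It follows that $P=\frac\tau n(1+o_P(1))$. Since $\ind H=\ind A+\ind S$, it also follows that $\ind A=p$ with probability tending to one.

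Given $(A,B)$ with $\ind A=p$, the matrix $S$ has a density proportional to
\[
\one_{S>0}\,\det S\ e^{-\tr(PS)/2-\tr(S^2)/4}.
\]
By dominated convergence, $\frac\tau nS$ converges in law to the matrix with density proportional to $\one_{W>0}\det W\,e^{-\tr W/2}$. This is the law of $W_k$. Setting $X=(\tau\Delta)^{-1}$, we have proved that
\begin{equation}\label{Eqn_Corner}
\tfrac nk\,O^tXO\longrightarrow(kW_k)^{-1}\quad\text{in law}.
\end{equation}

\emph{Eigenvalues.} Let $X_+$ be the positive part of $X$. Its eigenvalues are the $\xi_j^{(n)}$, and $\E_p(\tr X_+)\leq C$. Since $\sigma_-/\tau=o_P(1)$, we may replace $X$ by $X_+$ in \eqref{Eqn_Corner}. The nonzero eigenvalues of $\frac nkO^tX_+O$ are those of $X_+^{1/2}(\frac nkOO^t)X_+^{1/2}$. Each entry of $\frac nkOO^t-1$ has second moment at most $C/k$. Given $\Delta$, the expected Hilbert--Schmidt distance between the last matrix and $X_+$ is thus at most $C\tr X_+/\sqrt k$. By Weyl's inequality, the same bound holds for their ordered eigenvalues. Letting first $n$ and then $k$ tend to infinity, we get the convergence of the finite-dimensional marginals of $\xi^{(n)}$ to those of $\xi$.

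\emph{Tails.} Fix a small $\eta>0$ and let $t=1/(\tau\eta)$. Then $\sum_j\min(\xi^{(n)}_j,\eta)\leq2\eta Y_t$, whose expectation is at most $C\sqrt\eta$ for large $n$. Moreover $\xi_j^{(n)}\leq\tr X_+/j$. So $\sum_{j>J}\xi_j^{(n)}$ tends to zero in probability as first $n$ and then $J$ tend to infinity. The convergence therefore holds in $\ell^1$.
\end{proof}

Let $E_\pm$ be the positive and negative spectral subspaces of $H$. Let $K_3$ be a Kostlan cubic form on $\R^n$, independent of $H$, and set
\[
\mm(H)=\max\{K_3(y)\mid y\in E_+,\ H(y,y)\leq1\}.
\]

\begin{cor}\label{Cor_m}
The variable $\mm$ is almost surely finite, and $\tau^{-3/2}\mm(H)$ converges to it in law.
\end{cor}

\begin{proof}
For a nonnegative sequence $\xi\in\ell^1$, let $\mu(\xi)$ be the supremum in \eqref{Eqn_c}. By the Cauchy--Schwarz inequality,
\[
\E\,|\mu(\xi)-\mu(\xi')|^2\leq\big\|\sqrt\xi^{\,\otimes3}-\sqrt{\xi'}^{\,\otimes3}\big\|^2_{\ell^2}.
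\]
So $\mu$ is a continuous map from nonnegative $\ell^1$ sequences to $L^2$ random variables. It remains to note that $\tau^{-3/2}\mm(H)$ has the law of $\mu(\xi^{(n)})$.
\end{proof}

\section{Packings}

\subsection{The neighborhood of a critical point}\label{Sect_Local}

Let $x\in S^n$ and identify $x^\perp$ with $\R^n$. Set $a=\sqrt{(d-1)/d}$. Expanding the covariance $(1+\langle y,y'\rangle/d)^d$ gives
\[
f(x+y/\sqrt d)=K_0+K_1(y)+aF(y),\qquad F=\sum_{m=2}^d\frac{\alpha_m}{\sqrt{m!}}K_m,\qquad\alpha_m^2=\prod_{j=2}^{m-1}\Big(1-\frac jd\Big).
\]
The $K_m$ are independent Kostlan forms of degree $m$ on $\R^n$. In any orthonormal basis we may write $K_m(y)=\sum g_{j_1\dots j_m}y_{j_1}\cdots y_{j_m}$ with independent standard Gaussian coefficients. The Hessian $G=\nabla^2F(0)$ has the law of $G_n$. Note that $\alpha_m\leq1$ and $\alpha_3^2=(d-2)/d\geq1/3$.

We use the radial projection of $x+y/\sqrt d$ as a chart of $S^n$. If $x$ is a critical point of $f_{|S^n}$ with value $u$, then $K_0=u$ and $K_1=0$. In this chart,
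\begin{equation}\label{Eqn_Chart}
f=u+\frac{aQ}\omega,\qquad\text{where}\quad\omega(y)=(1+|y|^2/d)^{d/2},\quad Q=Q_x=F-\frac ua(\omega-1).
\end{equation}
The Hessian of $Q$ at the origin is $H=G-u/a$. Uniformly in $d$, for $|y|$ small, we have $0\leq\nabla^2\omega\leq2$ and $|\omega-1-|y|^2/2|\leq|y|^4/2$.

Almost surely, $f_{|S^n}$ is a Morse function and $0,-\delta$ are regular values. Let $\Phi(u,Q)\geq0$ be measurable and invariant under $O(n)$. The Kac--Rice formula \cite[Chapter~6]{AW}, summed over the critical points of index $q$, reads
\begin{equation}\label{Eqn_KR}
\E\sum_x\Phi(f(x),Q_x)=\frac{\mathrm{Vol}(S^n)\,(d-1)^{n/2}}{(2\pi)^{(n+1)/2}}\int_\R\E\big(|\det H|\,\one_{\ind H=q}\,\Phi(u,Q)\big)e^{-u^2/2}\,du.
\end{equation}

\subsection{Erasable critical points}

Let $0\leq q\leq(\frac12-\eps)n$ and set
\[
\ell=\log n,\qquad r=\ell^2/\sqrt n,\qquad\zeta=\ell^3/\sqrt n .
\]
Fix a smooth radial function $\chi$, equal to $|y|^2$ for $|y|\leq1$ and to $0$ for $|y|\geq2$, whose profile does not depend on $n$. There is an absolute constant $C_0\geq1$ with $\nabla^2\chi\geq1-C_0$.

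\begin{defn}
A critical point $x$ of index $q$ is \emph{erasable} if $-\delta\leq f(x)\leq r$ and
\begin{enumerate}
\item[(E1)] $\ind(\nabla^2Q_x(y)-\zeta)>q$ whenever $|y|\leq r$,
\item[(E2)] $\ind(\nabla^2Q_x(y)+C_0\zeta)>q$ whenever $r\leq|y|\leq5r$.
\end{enumerate}
We denote by $N_q$ the number of critical points of index $q$ which have value at least $-\delta$ and are not erasable.
\end{defn}

\begin{prop}\label{Prop_Erase}
We have $\E(N_q)\leq(d-1)^{n/2}\,\Pi_{n+1}(q)\,e^{-cn\ell^2}$.
\end{prop}

\begin{proof}
Let $\Pi'=\Pi_{n-1}(q)$. By Lemma~\ref{Lem_Pi},
\[
e^{-Cn^2\ell}\leq\Pi'\leq e^{-cn^2},\qquad\Pi'\leq\Pi_{n+1}(q+2)\leq e^{Cn\ell}\,\Pi_{n+1}(q).
\]
The factor in front of the integral in \eqref{Eqn_KR} is at most $C(d-1)^{n/2}$. So it is enough to bound this integral by $\Pi'e^{-cn\ell^2}$.

\emph{Truncation.} Let $T_m$ be the norm of the multilinear form $(g_{j_1\dots j_m})$, and let $T=\sum_{m\geq2}m^3T_m/\sqrt{m!}$. A standard net argument gives $\E(T_m)\leq Cm\sqrt n$. So $T$ is a $C$-Lipschitz function of the Gaussian coefficients, with mean at most $C\sqrt n$. It bounds both $\|G\|$ and the Lipschitz constant of $\nabla^2F$ on the unit ball. In particular $|\det H|\leq(T+2|u|)^n$.

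By Gaussian concentration, the event $T>n^2$ contributes at most $e^{-cn^4}$ to the integral. Moreover $\int(n^2+2|u|)^ne^{-u^2/2}du\leq e^{Cn\ell}$. It remains to prove, for each $u\geq-\delta$, that
\begin{equation}\label{Eqn_Bad}
\PP\big(T\leq n^2,\ \ind H=q,\ \text{the point is not erasable}\big)\leq\Pi'e^{-cn\ell^2}.
\end{equation}
For $u>r$, this follows from Lemma~\ref{Lem_Pi}(1), applied to the restriction of $G$ to a hyperplane. We now assume $-\delta\leq u\leq r$.

\emph{Reduction to a net.} Choose $n^{-3}$-nets of the ball $|y|\leq r$ and of the annulus $r\leq|y|\leq5r$, with at most $e^{Cn\ell}$ points, none of them zero. If $T\leq n^2$ and $y$ is a net point within $n^{-3}$ of $y'$, then
\[
\|\nabla^2Q(y')-\nabla^2F(y)\|\leq3r+1/n\leq\zeta/2 .
\]
Put $t=(C_0+1)\zeta$. On the event in \eqref{Eqn_Bad}, some net point $y$ therefore satisfies one of the following:
\begin{enumerate}
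\item[(i)] $\ind(\nabla^2F(y)-\zeta/2)\leq q$;
\item[(ii)] $|y|\geq r$, $\ind(\nabla^2F(y)+t)\leq q$ and $\ind(G+t)\leq q$.
\end{enumerate}

\emph{One net point.} The covariance of $F$ is $\Psi(\langle y,y'\rangle)$, where $\Psi''(s)=(1+s/d)^{d-2}$. Set
\[
\rho=(1+|y|^2/d)^{-(d-2)/2},\qquad G'=G_{|y^\perp},\qquad G''=\rho\,\nabla^2F(y)_{|y^\perp}.
\]
Differentiating the covariance in directions orthogonal to $y$ shows that $G'$ and $G''$ are jointly Gaussian copies of $G_{n-1}$ with correlation $\rho$. Because $d\geq3$, we have $\frac12\leq\rho\leq1-|y|^2/10$.

By Lemma~\ref{Lem_Pi}(1) applied to $G''$, the event (i) has probability at most $\Pi'e^{-cn\ell^3}$.

In case (ii), both $G'$ and $G''$ belong to the set $\mathcal A=\{X\mid\ind(X+t)\leq q\}$. By the same lemma, its Gaussian measure satisfies $\PP(\mathcal A)\leq\Pi'e^{Cn\ell^3}\leq e^{-cn^2}$. Nelson's hypercontractive inequality \cite{N} states that $\E(g(G')g(G''))\leq\|g\|_{L^{1+\rho}}^2$ for every function $g\geq0$. With $g=\one_{\mathcal A}$, the event (ii) has probability at most
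\[
\PP(\mathcal A)^{\frac2{1+\rho}}\leq\PP(\mathcal A)\cdot\PP(\mathcal A)^{\frac{1-\rho}2}\leq\Pi'e^{Cn\ell^3}e^{-cn^2r^2}\leq\Pi'e^{-c'n\ell^4}.
\]
Summing over the nets proves \eqref{Eqn_Bad}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_Pack}}

\begin{proof}[Proof of Theorem~\ref{Thm_Pack}.]
By Proposition~\ref{Prop_Erase}, it suffices to show that the rank is at most $N_q$.

For an erasable point $x$, let $B_x\subset S^n$ be the ball $|y|\leq2r$ in its chart. Choose a maximal family $\mathcal P$ of erasable points whose balls are pairwise disjoint. Let $\psi(y)=\zeta r^2\chi(y/r)$. Define $\tilde f$ by replacing $Q_x$ with $Q_x-\psi$ in \eqref{Eqn_Chart} on $B_x$, for every $x\in\mathcal P$, and by $\tilde f=f$ elsewhere. Then $\tilde f$ is smooth and $|\tilde f-f|\leq C\zeta r^2\leq\delta/8$.

Let $x\in\mathcal P$ have value $u$, and let $y\in B_x$ be a critical point of $\tilde f$ with value $u'\geq-\delta$. We have
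\[
\frac\omega a(\tilde f-u')=Q_x-\psi+\frac{u-u'}a\,\omega .
\]
So the Hessian of $\tilde f$ at $y$ is a positive multiple of that of the right hand side. Since $u-u'\leq r+\delta$ and $0\leq\nabla^2\omega\leq2$, the latter is at most $\nabla^2Q_x-\nabla^2\psi+\zeta$. This matrix equals $\nabla^2Q_x-\zeta$ if $|y|\leq r$, and is at most $\nabla^2Q_x+C_0\zeta$ otherwise. By (E1) and (E2), the Hessian of $\tilde f$ at $y$ has more than $q$ negative eigenvalues.

The same computation with $\psi=0$ shows that the annulus $r\leq|y|\leq5r$ contains no erasable point. By maximality, every erasable point satisfies $|y|\leq5r$ in the chart of some $x\in\mathcal P$, and so lies in $B_x$. Outside the balls of the packing, $\tilde f$ therefore has at most $N_q$ critical points of index $q$ with value at least $-\delta$. They are nondegenerate.

Let $g$ be a Morse function sufficiently $C^2$-close to $\tilde f$. Then $|g-f|<\delta/4$, and $g$ has at most $N_q$ critical points of index $q$ above the level $-3\delta/4$. For a regular value $t\in(-3\delta/4,-\delta/4)$ of $g$,
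\[
M_{-\delta}\subset\{g\leq t\}\subset M_0 .
\]
The map of the theorem thus factors through $H_q(S^n,\{g\leq t\})$. By the Morse inequalities, this space has dimension at most $N_q$.
\end{proof}

\section{Wells}

\subsection{Caps and barriers}

Let $x$ be a critical point of index $p$, with $Q$ and $H$ as in \S\ref{Sect_Local}. Both kinds of sets below are required to lie in the ball $|y|\leq1/n$.

\begin{defn}\label{Defn_Well}
A \emph{cap} is a compact convex set $\Gamma$ of dimension $p+1$ such that $Q<0$ on $\partial\Gamma\setminus\{0\}$, and such that $0$ lies in the relative interior of a $p$-dimensional face on whose span $H$ is negative definite.

A \emph{barrier} is a solid ellipsoid $\mathcal E$ of dimension $n-p$ centered at $0$, on whose span $H$ is positive definite, and such that $Q>0$ on $\mathcal E\setminus\{0\}$. We set
\[
D^+=\inf_\Gamma\ \max_\Gamma Q\ \in[0,+\infty],\qquad D^-=\sup_{\mathcal E}\ \min_{\partial\mathcal E}\,(Q/\omega).
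\]
The point $x$ is a \emph{well} if $-\delta<f(x)<0$, $D^+<+\infty$ and $|f(x)|<aD^-$.
\end{defn}

Let $w_p^+(f)$ be the number of critical points of index $p$ with $-\delta<f(x)<0$ and $|f(x)|\leq aD^+$. Let $R_p$ be the rank of $\tilde H_p(M_{-\delta})\to\tilde H_p(M_0)$.

\begin{lem}\label{Lem_Top}
Choose one cap at each well of index $p$. The boundaries of these caps are linearly independent in $\tilde H_p(M_0)$. Moreover,
\[
w_p(f)\leq\tilde b_p(M_0)\leq w_p^+(f)+R_p .
\]
\end{lem}

\begin{proof}
At a well $x$, choose a barrier $\mathcal E_x$ whose boundary lies in $\{f>0\}$; it exists by \eqref{Eqn_Chart}. The intersection number with $\mathcal E_x$ is a linear form on $\tilde H_p(M_0)$. Away from $x$, we have $f>f(x)$ on $\mathcal E_x$ and $f<f(x)$ on the boundary $\partial\Gamma_x$ of the cap. So $\partial\Gamma_x$ and $\mathcal E_x$ meet only at $x$, and they do so transversally. For another well $x'$ with $f(x')\leq f(x)$, the sets $\partial\Gamma_{x'}$ and $\mathcal E_x$ are disjoint. The matrix of intersection numbers is thus triangular with ones on the diagonal. This proves the independence and the first inequality.

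For $-\delta\leq u\leq0$, let $I_u$ be the image of $\tilde H_p(M_u)$ in $\tilde H_p(M_0)$. It changes only at critical values. At such a value $u$, and for small $\eta>0$, the space $H_p(M_u,M_{u-\eta})$ has one basis vector for each critical point $x$ of index $p$ and value $u$.

If $aD^+<|u|$, some cap at $x$ is contained in $M_0$. Its boundary is a reduced cycle of $M_u$ which represents the basis vector of $x$ and bounds in $M_0$. By adding such cycles to a class of $\tilde H_p(M_u)$, we cancel its coordinates at all these points without changing its image in $\tilde H_p(M_0)$. So $\dim I_u/I_{u-\eta}$ is at most the number of the other critical points of index $p$ and value $u$. Summing over $u$ gives the second inequality.
\end{proof}

\subsection{The depth of a critical point}

We now take $H$ with law $\PP_p$, independent of the forms $K_m$, $m\geq3$. For $|u|\leq1$ we write, in accordance with \eqref{Eqn_Chart},
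\[
Q(y)=\tfrac12H(y,y)+\sum_{m=3}^d\frac{\alpha_m}{\sqrt{m!}}K_m(y)-\frac ua\big(\omega(y)-1-\tfrac12|y|^2\big).
\]
For $h,\beta>0$, the maximum of $hs^2/2-\beta s^3$ over $s\geq0$ is $h^3/(54\beta^2)$. The lowest pass by which the cubic Taylor polynomial of $Q$ can be left along a ray of $E_+$ therefore has height
\[
D_0=\frac1{9\,\alpha_3^2\,\mm(H)^2}.
\]

\begin{prop}\label{Prop_Depth}
The following hold uniformly in $d\geq3$ and $|u|\leq1$.
\begin{enumerate}
\item For every $s>0$, $\ \PP_p\big(\max(D^+,D_0)>sn^{-9/2}\big)\leq C\exp\big(-c\min(s^{1/9},n^{0.01})\big)$.
\item $D^+\leq(1+o_P(1))D_0$ and $D^-\geq(1-o_P(1))D_0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The cubic model.} We work in an eigenbasis of $H$ and set
\[
\bar\lambda_j=|\lambda_j|+n^{-3/2},\qquad\|y\|^2=\sum_j\bar\lambda_jy_j^2,\qquad\bar\sigma=\sum_j1/\bar\lambda_j .
\]
Let $y_+$ be the projection of $y$ on $E_+$. We claim that, outside an event of probability $Ce^{-cn^{0.02}}$, all $\gamma_j$ are at least $n^{-3/2}$ and
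\begin{equation}\label{Eqn_Model}
\Big|Q(y)-\tfrac12H(y,y)-\frac{\alpha_3}{\sqrt6}K_3(y_+)\Big|\leq n^{-1/4}\|y\|^2\qquad\text{for }\|y\|\leq n^{-2.1}.
\end{equation}
These $y$ satisfy $|y|\leq n^{3/4}\|y\|\leq1/n$.

By parts 3 and 4 of Proposition~\ref{Prop_Spec}, with $t=n^{-3/2}$, we may assume the bound on the $\gamma_j$, as well as $\sigma_-\leq n^{0.51}$ and $\bar\sigma\leq n^{1.51}$. The Cauchy--Schwarz inequality gives
\[
|K_m(y)|\leq U_m\,\bar\sigma^{m/2}\|y\|^m,\qquad\text{where}\quad U_m^2=\bar\sigma^{-m}\sum\frac{g_{j_1\dots j_m}^2}{\bar\lambda_{j_1}\cdots\bar\lambda_{j_m}}.
\]
Given $H$, the variable $U_m$ is a $1$-Lipschitz function of the Gaussian coefficients, with mean at most $1$. Keeping only the monomials which contain a coordinate of $E_-$, we get in the same way
\[
|K_3(y)-K_3(y_+)|\leq U'\,(3\bar\sigma^2\sigma_-)^{1/2}\|y\|^3,
\]
where $U'$ has the same properties. By Gaussian concentration we may assume that $U'$ and $\sum_{m\geq4}U_m/\sqrt{m!}$ are at most $n^{0.01}$. The left hand side of \eqref{Eqn_Model} is then at most
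\[
C\big(n^{1.775}\|y\|+n^{3.03}\|y\|^2\big)\|y\|^2,
\]
which proves the claim. We work on this event from now on.

\emph{Caps.} Let $v\in E_+$ with $\|v\|=1$. Put $h=H(v,v)\leq1$ and $\beta=-\alpha_3K_3(v)/\sqrt6$, and suppose that $\beta\geq2n^{2.1}$. Consider
\[
\Gamma=\{z+sv\mid z\in E_-,\ |H(z,z)|\leq\beta^{-2},\ 0\leq s\leq\beta^{-1}\}.
\]
We have $\|z\|^2\leq2|H(z,z)|$, so $\|y\|^2\leq3\beta^{-2}$ on $\Gamma$ and \eqref{Eqn_Model} applies. The model function is $\frac12H(z,z)+hs^2/2-\beta s^3$. It is at most $-\beta^{-2}/3$ where $s=\beta^{-1}$ or $|H(z,z)|=\beta^{-2}$. On the face $s=0$ we have $Q\leq H(z,z)/4$. So $\Gamma$ is a cap, and
\begin{equation}\label{Eqn_Cap}
D^+\leq\Big(\frac{h^3}{54}+3n^{-1/4}\Big)\beta^{-2}.
\end{equation}
By the definition of $\mm(H)$, we also have $D_0\leq h^3/(54\beta^2)$. Equality holds when $-v$ is a positive multiple of a point where the maximum $\mm(H)$ is reached.

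\emph{Proof of 1.} Let $1\leq k\leq n^{0.01}$ and let $e_1,\dots,e_k$ be unit eigenvectors for $x_1,\dots,x_k$. The values $K_3(e_j)$ are independent standard Gaussian variables. By Proposition~\ref{Prop_Spec}(5), outside an event of probability $Ce^{-ck}$ we have $x_k\leq k^3n^{-3/2}$ and $|K_3(e_j)|\geq1$ for some $j\leq k$. One of the vectors $v=\pm e_j/\|e_j\|$ then has $\beta\geq ck^{-9/2}n^{9/4}\geq2n^{2.1}$. So $D^+$ and $D_0$ are at most $Ck^9n^{-9/2}$, which proves part 1.

\emph{Proof of 2.} Since $1/x_1\leq\sigma_+=O_P(n^{3/2})$, we have $\|y\|^2\leq O_P(1)H(y,y)$ uniformly on $E_+$. Choose $v$ such that $D_0=h^3/(54\beta^2)$. Then $1/h=O_P(1)$, and $1/\beta=O_P(n^{-9/4})$ by part 1. So \eqref{Eqn_Cap} applies with probability tending to one, and it gives the bound on $D^+$.

Let $\beta_0=\alpha_3\mm(H)/\sqrt6$, and let $\mathcal E$ be the set of $y\in E_+$ with $s:=H(y,y)^{1/2}\leq1/(3\beta_0)$. With probability tending to one, \eqref{Eqn_Model} applies on $\mathcal E$ and gives
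\[
Q(y)\geq s^2/2-\beta_0s^3-o_P(1)s^2\geq(1/6-o_P(1))\,s^2 .
\]
So $\mathcal E$ is a barrier. On its boundary, $s^2/6=D_0$ and $\omega=1+o(1)$. This gives the bound on $D^-$.
\end{proof}

\subsection{Proofs of Theorems~\ref{Thm_Wells} and \ref{Thm_Main}}

\begin{proof}[Proof of Theorem~\ref{Thm_Wells}.]
Passing to a subsequence, we may assume that $\alpha_3$ converges to some $\alpha\in[1/\sqrt3,1]$. By Corollary~\ref{Cor_m} and Proposition~\ref{Prop_Depth}(1), $\tau^3D_0$ converges in law to $D=\mm^{-2}/(9\alpha^2)$, and $\PP(D>s)\leq C\exp(-cs^{1/9})$. Since $\mm$ is finite, this proves that $0<\cc<+\infty$.

We apply \eqref{Eqn_KR} with $q=p$, to a function $\Phi$ supported in $-\delta<u<0$. We substitute $u=-as/\tau^3$, so that $H=G+s/\tau^3$. Using \eqref{Eqn_det} and $\mathrm{Vol}(S^n)=2\pi^{(n+1)/2}/\Gamma(\frac{n+1}2)$, we obtain
\begin{equation}\label{Eqn_KR2}
\E\sum_x\Phi(f(x),Q_x)=\sqrt2\,a\,(d-1)^{n/2}\,\frac\Pi{\tau^2}\int_0^{\delta\tau^3/a}\E_p(J_s\Phi)\,ds,
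\end{equation}
where
\[
J_s=\exp\Big(\frac{s\tr H}{2\tau^3}-\frac{(n+2a^2)s^2}{4\tau^6}\Big).
\]
By Proposition~\ref{Prop_Spec}(1), $\E_p(J_s^2)\leq e^{Csn^{-3}}$ on the range of integration, and $J_s\to1$ in $L^1$ for fixed $s$.

For $w_p^+(f)$, the function $\Phi$ is the indicator of $\tau^3D^+\geq s$. By the Cauchy--Schwarz inequality and Proposition~\ref{Prop_Depth}(1), the integrand is at most
\[
C\exp\big(Csn^{-3}-c\min(s^{1/9},n^{0.01})\big).
\]
Since $s\leq Cn^3(\log n)^8$, the range $s\geq n^{0.09}$ contributes $o(1)$. On the rest of the range the integrand is dominated by $C\exp(-cs^{1/9})$. By Proposition~\ref{Prop_Depth}(2), its upper limit is at most $\PP(D\geq s)$. So the upper limit of the integral is at most $\E(D)$.

For $w_p(f)$, the function $\Phi$ is the indicator of $D^+<+\infty$ and $\tau^3D^->s$. By Proposition~\ref{Prop_Depth}(2) and Fatou's lemma, the lower limit of the integral is at least $\E(D)$.

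We have $a/\alpha_3^2=\sqrt{d(d-1)}/(d-2)$. So \eqref{Eqn_KR2} yields
\[
\E(w_p(f))\geq(1-o(1))\Lambda_p(n,d),\qquad\E(w_p^+(f))\leq(1+o(1))\Lambda_p(n,d).
\]
Finally, $\tilde H_p(M_u)$ is naturally isomorphic to $H_{p+1}(S^n,M_u)$. Theorem~\ref{Thm_Pack} with $q=p+1$ and Lemma~\ref{Lem_Pi}(3) give
\[
\E(R_p)\leq(d-1)^{n/2}\,\Pi\,e^{Cn\log n-cn(\log n)^2}.
\]
This is $o(\Lambda_p(n,d))$, because $\Lambda_p(n,d)$ is of order $n^{-3}(d-1)^{n/2}\Pi$. Lemma~\ref{Lem_Top} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}.]
Let $\Sigma=f^{-1}(0)\cap S^n$ and $M_0'=\{f\geq0\}\cap S^n$. For $0\leq j\leq n-2$, the Mayer--Vietoris sequence gives an isomorphism
\[
\tilde H_j(\Sigma)\cong\tilde H_j(M_0)\oplus\tilde H_j(M_0'),
\]
compatible with the antipodal map $\iota$. Set
\[
w=w_p(f)+w_p(-f),\qquad e=\sum_{j=0}^p\tilde b_j(\Sigma)-w\geq0 .
\]
By Lemma~\ref{Lem_Pi}, $\sum_{j<p}\Lambda_j(n,d)\leq Ce^{-cn}\Lambda_p(n,d)$. As $f$ and $-f$ have the same law, Theorem~\ref{Thm_Wells} gives
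\[
\E(w)\sim2\Lambda_p(n,d),\qquad\E(e)=o(\Lambda_p(n,d)).
\]
If $M_0$ is empty, the map of Theorem~\ref{Thm_Pack} with $q=0$ has rank one. So $\PP(\Sigma=\emptyset)=o(\Lambda_p(n,d))$ as well. It remains to prove that
\begin{equation}\label{Eqn_Gysin}
|b_p(V_f)-1-w/2|\leq2e\qquad\text{whenever }\Sigma\neq\emptyset .
\end{equation}

The double cover $\pi:\Sigma\to V_f$ has the exact Gysin sequence
\[
H_{j+1}(V_f)\xrightarrow{\ \kappa\ }H_j(V_f)\xrightarrow{\ \pi^!\ }H_j(\Sigma)\xrightarrow{\ \pi_*\ }H_j(V_f)\xrightarrow{\ \kappa\ }H_{j-1}(V_f),
\]
in which $\pi^!\pi_*=1+\iota_*$. Decompose $H_*(V_f)$ into graded Jordan blocks for the nilpotent operator $\kappa$. Let $s_j$ be the number of blocks of size one in degree $j$. Let $t_j$ be the number of longer blocks which have an end in degree $j$. By exactness, $b_j(\Sigma)=2s_j+t_j$, and $s_j$ is the rank of $1+\iota_*$ on $H_j(\Sigma)$.

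The map $\iota$ permutes freely the wells of $f$ and $-f$, and we may choose their caps equivariantly. By Lemma~\ref{Lem_Top}, $\iota_*$ then permutes freely $w$ independent classes. So $w$ is even and $s_p\geq w/2$. Since $\sum_{j\leq p}b_j(\Sigma)=1+w+e$, we get
\[
2\sum_{j<p}s_j+(2s_p-w)+\sum_{j\leq p}t_j=1+e .
\]
On the other hand $b_p(V_f)=s_p+l$, where $l\leq\sum_{j\leq p}t_j$ is the number of longer blocks which meet the degree $p$.

If $e\geq1$, then $0\leq s_p-w/2\leq e$ and $|l-1|\leq e$, which gives \eqref{Eqn_Gysin}. If $e=0$, then $b_0(\Sigma)$ is odd. So $t_0=1$, $t_1=\dots=t_p=0$ and $s_p=w/2$. The single longer block ending in degree $0$ then extends beyond the degree $p$, so that $l=1$ and \eqref{Eqn_Gysin} holds again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_GW}.]
By \eqref{Eqn_det} in size $n-1$ and Lemma~\ref{Lem_Pi}(1),
\[
c_p^+(n)=\frac{\Gamma(n/2)}{\Gamma((n+1)/2)}\,\tau_n(p)\,\Pi_n(p)\geq\Pi_n(p).
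\]
By Theorem~\ref{Thm_Main}, the upper limit in the corollary is at most $Cn^{-3}\,\Pi_{n+1}(p)$. We conclude with Lemma~\ref{Lem_Pi}(2).
\end{proof}

\end{document}
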